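\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}
\title{Descents After Stack-Sorting in Finite and Affine Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each essential semilattice congruence $\equiv$ on the left weak order of a Coxeter group $W$, Defant attached a \emph{Coxeter stack-sorting operator} ${\bf S}_\equiv:W\to W$. For lattice congruences in type $A_r$, he found the sharp bound $\lfloor 2r/3\rfloor$ on the number of right descents of ${\bf S}_\equiv(w)$, and he asked what happens in other types. We find the sharp bound for every finite and every affine Coxeter group. For an irreducible group of rank $r$, it is $\lfloor(2r+\kappa)/3\rfloor$, where $\kappa\in\{0,1,2\}$ measures the branching of the Coxeter diagram; the only exceptions are $F_4$ and $H_4$, where it is $3$. In six exceptional types, the pop-stack-sorting operator fails to be extremal. We also solve the corresponding problem for semilattice congruences in all Coxeter groups of finite rank.
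\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

\subsection{Congruences and Sorting}
Let $(W,S)$ be a Coxeter system of finite rank $r=|S|\geq1$ with identity $e$. The left and right weak orders on $W$ are meet-semilattices in which every bounded set has a join. An equivalence relation $\equiv$ on one of them is a \dfn{semilattice congruence} if $x_1\equiv x_2$ and $y_1\equiv y_2$ imply $x_1\wedge y_1\equiv x_2\wedge y_2$. We call it a \dfn{lattice congruence} if, in addition, they imply $x_1\vee y_1\equiv x_2\vee y_2$ whenever both joins exist. For finite $W$, this is the usual notion. For infinite $W$, it includes the Cambrian congruences of Reading and Speyer \cite{ReadingSpeyer}. A congruence is \dfn{essential} if $\{e\}$ is one of its classes.

Suppose $\equiv$ is an essential semilattice congruence on the left weak order. The class of an element $w$ has a least element $\pi_\downarrow(w)$, and Defant \cite{Defant} introduced the \dfn{Coxeter stack-sorting operator}
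\[{\bf S}_\equiv(w)=w\,\pi_\downarrow(w)^{-1}.\]
West's stack-sorting map arises from the sylvester congruence on a symmetric group. The \dfn{pop-stack-sorting operator} \cite{DefantPop} arises from the \dfn{descent congruence}, whose classes are the fibers of the right descent set map $D_R$.

This paper asks how many descents can remain after one round of sorting. Define
\[M(W)=\max_\equiv\max_{w\in W}|D_R({\bf S}_\equiv(w))|,\]
where $\equiv$ ranges over the essential lattice congruences on the left weak order of $W$. Let $M_\wedge(W)$ be the corresponding maximum over essential semilattice congruences. We compute $M(W)$ for all finite and affine $W$, and we compute $M_\wedge(W)$ for all $W$.

\subsection{Outline}
Section~\ref{SecBack} reviews what was known and states our theorems. Section~\ref{SecCoxeter} fixes notation. Section~\ref{SecGeneral} contains the arguments that work in every Coxeter group, including the computation of $M_\wedge(W)$. The upper bound on $M(W)$ is proved in Section~\ref{SecClassical} for the seven infinite families of classical finite and affine groups and in Section~\ref{SecExceptional} for the remaining groups. Section~\ref{SecExtremal} constructs congruences that attain it. Section~\ref{SecFuture} shows that the formula does not extend to arbitrary Coxeter groups and poses some questions. None of the proofs relies on a computer.

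\section{Symmetric Groups and Beyond}\label{SecBack}

For the symmetric group $S_n$, Defant \cite[Theorems~5.2 and~5.5]{Defant} proved that
\[M(S_n)=\left\lfloor\frac{2(n-1)}{3}\right\rfloor\qquad\text{and}\qquad M_\wedge(S_n)=n-2,\]
and he showed that pop-stack-sorting attains the first maximum. His upper bound rests on Reading's combinatorial description of all lattice congruences on $S_n$ \cite{ReadingArcs}. In \cite[Section~7]{Defant}, he transferred the bound to one operator on $B_n$, using the fact that its congruence is inherited from $S_{2n}$. The problem of finding analogues of both formulas in other types is posed in \cite[Section~9.3]{Defant}. Combinatorial descriptions of the congruences in type $B$ are available \cite{ReadingCongruences,BRT}, but we know of no earlier solution of this problem in any of the classical families other than $A$.

Let $\Gamma$ be the Coxeter diagram of $W$, and put
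\[\kappa=\sum_{s\in S}\max\{\deg_\Gamma(s)-2,\,0\},\]
where degrees ignore edge labels.

\begin{theorem}\label{ThmMain}
Let $W$ be an irreducible finite or affine Coxeter group of rank $r$. If $W$ has type $F_4$ or $H_4$, then $M(W)=3$. In every other case,
\[M(W)=\left\lfloor\frac{2r+\kappa}{3}\right\rfloor.\]
\end{theorem}

For a finite irreducible group, this says that
\[M(W)=\begin{cases}\lfloor 2r/3\rfloor&\text{in types $A$ and $B$};\\ \lfloor(2r+1)/3\rfloor&\text{in all other types}.\end{cases}\]
An affine group of type $\widetilde X_n$ has rank $r=n+1$. It has $\kappa=2$ in type $\widetilde D$, $\kappa=1$ in types $\widetilde B$ and $\widetilde E$, and $\kappa=0$ otherwise. We will see that pop-stack-sorting attains $M(W)$ except in types $E_6$, $E_7$, $F_4$, $H_4$, $\widetilde E_6$, and $\widetilde E_8$.

\medskip

A set $J\subseteq S$ is \dfn{spherical} if the subgroup $W_J$ that it generates is finite. Descent sets are always spherical, and for semilattice congruences this is almost the only constraint.

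\begin{theorem}\label{ThmSemi}
For every irreducible Coxeter group $W$ of finite rank $r$, the number $M_\wedge(W)$ is the largest size of a proper spherical subset of $S$. In particular, $M_\wedge(W)=r-1$ if $W$ is finite or affine.
\end{theorem}

Both $M$ and $M_\wedge$ are additive over irreducible components (Proposition~\ref{PropProduct}), so these theorems also settle the reducible cases.

\section{Coxeter Groups}\label{SecCoxeter}

The standard facts in this section can be found in \cite{BjornerBrenti}. We use the geometric representation, with root system $\Phi$, positive roots $\Phi^+$, and simple roots $\Delta=\{\alpha_s:s\in S\}$. Thus, $s\alpha_t=\alpha_t+2\cos(\pi/m(s,t))\alpha_s$. We write $\beta>0$ for $\beta\in\Phi^+$, so $s\in D_R(w)$ if and only if $w\alpha_s<0$. For $J\subseteq S$, the root system $\Phi_J$ of $W_J$ consists of the roots supported on $J$. If $J$ is spherical, then $w_0(J)$ is the longest element of $W_J$. Let $\supp(w)$ be the set of letters in a reduced word for $w$, and let $N[J]$ be the set of vertices of $\Gamma$ that lie in $J$ or have a neighbor in $J$.

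\emph{From now on, $\leq$ is the right weak order, and all congruences are congruences on this order.} Lemma~\ref{LemReduction} makes the translation. With $\Inv(w)=\{\beta\in\Phi^+:w^{-1}\beta<0\}$, we have $x\leq y$ if and only if $\Inv(x)\subseteq\Inv(y)$. An \dfn{edge} is a cover relation $z<zs$. Its \dfn{label} is $z\alpha_s$, the one root in $\Inv(zs)\setminus\Inv(z)$.

If $s\ne t$ and $m(s,t)<\infty$, then each coset $yW_{\{s,t\}}$ is an interval whose Hasse diagram is a cycle of length $2m(s,t)$. We call it a \dfn{polygon}. It has two \dfn{bottom edges} and two \dfn{top edges}, and the others are its \dfn{side edges}. Opposite edges have equal labels. The labels of a polygon are all of the positive roots in some plane, and each side label is a combination of the two bottom labels with positive coefficients.

An edge is \dfn{contracted} by a congruence if its endpoints are congruent. An element is \dfn{minimal} if it is the least element of its class. Classes are convex, so $v$ is minimal if and only if no edge with upper endpoint $v$ is contracted. By \cite[Lemma~4.1]{Defant}, a semilattice congruence is essential if and only if
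\begin{equation}\label{EqEssential}
x\equiv y\quad\Longrightarrow\quad\Inv(x)\cap\Delta=\Inv(y)\cap\Delta.
\end{equation}
In particular, an essential congruence contracts no edge whose label is a simple root.

\section{General Results}\label{SecGeneral}

Given an essential semilattice congruence and a minimal element $v$, let
\[C(v)=\{s\in S:vs\equiv v\}\qquad\text{and}\qquad U(v)=S\setminus C(v).\]
Minimality gives $D_R(v)\subseteq U(v)$. If $s\notin N[\supp(v)]$, then $v\alpha_s=\alpha_s$ is simple. Therefore,
\begin{equation}\label{EqSupport}
C(v)\subseteq N[\supp(v)].
\end{equation}
Either $v=e$ or $v$ has a descent, so $U(v)$ is never empty.

\begin{lemma}\label{LemReduction}
The number $M(W)$ (respectively, $M_\wedge(W)$) is the largest size of a set
\[\{s\in S:v<vs\leq x\},\]
where $v$ is minimal and $x\equiv v$ for some essential lattice (respectively, semilattice) congruence. Moreover, $M(W)$ is the largest size of a spherical subset of a set $C(v)$ arising from an essential lattice congruence. If $W$ is irreducible and finite or affine, then $M(W)=\max|C(v)|\leq r-1$.
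\end{lemma}

\begin{proof}
Inversion exchanges congruences on the left and right weak orders. Given a congruence on the left weak order and $w\in W$, put $x=w^{-1}$ and $v=\pi_\downarrow(w)^{-1}$. Then ${\bf S}_\equiv(w)^{-1}=v^{-1}x$, whose left descents are the generators $s$ with $v<vs\leq x$. This proves the first assertion.

The displayed set is spherical because it is a descent set, and it lies in $C(v)$ by convexity. Conversely, if $\equiv$ is a lattice congruence and $J\subseteq C(v)$ is nonempty and spherical, then $x=vw_0(J)=\bigvee_{s\in J}vs$ is congruent to $v$, and the displayed set is $J$. For the last assertion, recall that every proper subset of $S$ is spherical in an irreducible finite or affine group.
\end{proof}

\begin{proposition}\label{PropProduct}
We have $M(W_1\times W_2)=M(W_1)+M(W_2)$, and likewise for $M_\wedge$.
\end{proposition}

\begin{proof}
The weak order of a product is the product of the weak orders, so products of congruences give the inequality $\geq$. Now suppose $v=(v_1,v_2)$ is minimal and $(x_1,x_2)\equiv v$. Restricting $\equiv$ to $W_1\times\{v_2\}$ gives a congruence on $W_1$ of the same kind, which is essential by \eqref{EqEssential}. For this congruence, $v_1$ is minimal, and it is congruent to $x_1$ by convexity. The same holds in the second factor, so Lemma~\ref{LemReduction} gives the inequality $\leq$.
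\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSemi}]
The sets in Lemma~\ref{LemReduction} are spherical and miss the nonempty set $U(v)$. This is the upper bound. For the lower bound, we first find a proper spherical set $J$ of maximum size and an element $v$ with $v\Phi_J\cap\Delta=\emptyset$.

Suppose $W$ is finite, so that $\Gamma$ is a tree. For each edge $\{s,t\}$ of $\Gamma$, choose a root of the form $\alpha_t+k\alpha_s$ with $k>0$. The linear functionals that vanish on these $r-1$ roots form a line, spanned by a functional $\lambda$ that is nonzero on every simple root. Moving $\lambda$ into the closed fundamental chamber shows that $\Phi\cap\ker\lambda=v\Phi_J$ for some $v$ and $J$. These roots span $\ker\lambda$, so $|J|=r-1$.

Suppose $W$ is infinite, and let $J$ be any spherical set of maximum size. Speyer \cite{Speyer} proved that for every ordering $s_1,\ldots,s_r$ of $S$, all the words $(s_1\cdots s_r)^k$ are reduced. The roots $(s_1\cdots s_r)^k\alpha_{s_1}$ are therefore distinct, so every $W$-orbit in $\Phi$ is infinite. Neumann's separation lemma \cite{Neumann} says that if a group acts with no finite orbits, then any finite set has a translate disjoint from any other given finite set. Applying it to $\Phi_J$ and $\Delta$ gives $v$.

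In both cases, we may take $v$ to be the shortest element of $vW_J$. Declare $x\equiv y$ if $x$ and $y$ lie above the same elements of $S\cup\{v\}$. This is an essential semilattice congruence for which $v$ is minimal. Since $\Inv(vw_0(J))=\Inv(v)\cup v\Phi_J^+$, we have $vw_0(J)\equiv v$. Lemma~\ref{LemReduction} now gives $M_\wedge(W)\geq|J|$.
\end{proof}

Our upper bounds do not need a classification of lattice congruences. They use only \eqref{EqEssential} and the following well-known rules. Parts (b) and (c) are instances of forcing in polygons \cite{ReadingRegions}.

\begin{lemma}\label{LemRules}
Let $\equiv$ be a lattice congruence.
\begin{enumerate}[(a)]
\item If $v$ is minimal, $z\geq v$, and $z'\equiv z$, then $z'\geq v$.
\item If a bottom edge of a polygon is contracted, then so is the opposite top edge.
\item Suppose $3\leq m(s,t)<\infty$. If $z\equiv zs$ and $s,t\in D_R(zs)$, then $zt<z$ and $zt\equiv z$.
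\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we have $v\wedge z'\equiv v\wedge z=v$, so $v\wedge z'=v$. In (b), join both ends of the contracted edge with the lower end of the opposite edge. In (c), the edge $z<zs$ is a top edge of $zW_{\{s,t\}}$. Let $y$ be the least element of this polygon, let $y'$ be its atom below $z$, and let $y''$ be its other atom. Taking meets with $y''$ gives $y\equiv y''$, and then taking joins with $y'$ gives $y'\equiv zs$. Since $y'\leq zt<z<zs$, convexity finishes the proof.
\end{proof}

\section{Descents After Coxeter Stack-Sorting in Classical Types}\label{SecClassical}

In this section, $W$ has rank $r\geq4$ and type $A$, $B$, $D$, $\widetilde A$, $\widetilde B$, $\widetilde C$, or $\widetilde D$. Fix an essential lattice congruence $\equiv$ and a minimal element $v$. Our goal is the inequality $3|C(v)|\leq2r+\kappa$.

\subsection{Permutations and Mirrors}
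We use the standard permutation models \cite{Eriksson}. Consider an interval $I\subseteq\mathbb Z$ and a group $G$ of symmetries of $I$ from the following list.
\[
\begin{array}{c|c|l}
\widehat W&I&\text{generators of }G\\ \hline
A_{n-1}&[1,n]&\text{none}\\
B_n&[-n,n]&x\mapsto-x\\
\widetilde A_{n-1}&\mathbb Z&x\mapsto x+n\\
\widetilde C_n&\mathbb Z&x\mapsto-x,\quad x\mapsto2n+2-x
\end{array}
\]
The Coxeter group $\widehat W$ consists of the permutations $z$ of $I$ that commute with $G$, subject in type $\widetilde A_{n-1}$ to $\sum_{i=1}^n(z(i)-i)=0$. We view $z$ as the word with entry $z(i)$ in position $i$. A \dfn{mirror} is an integer fixed by a reflection in $G$. Every element of $\widehat W$ fixes every mirror.

A \dfn{block} is either an interval $[i,i+1]\subseteq I$ containing no mirror or an interval $[\mu-1,\mu+1]$ centered at a mirror $\mu$. We call these blocks \dfn{ordinary} and \dfn{special}, respectively. Each pair $\{i,i+1\}\subseteq I$ lies in exactly one block. Let $\sigma_i\in\widehat W$ exchange the endpoints of that block and of each of its images under $G$. These elements form the set $\widehat S$ of simple generators, which is thereby in bijection with the set of $G$-orbits of blocks. A generator is ordinary or special according to its blocks. We have $\sigma_i\in D_R(z)$ if and only if $z(i)>z(i+1)$. If two entries appear in decreasing order in $z$, then they do so in every $z'\geq z$. Since the rank is at least $4$, each special generator has a single neighbor in the diagram, this neighbor is ordinary, and distinct special generators have distinct neighbors.

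In types $A$, $B$, $\widetilde A$, and $\widetilde C$, take $\widehat W=W$ and $F=\emptyset$. In types $D_n$, $\widetilde B_n$, and $\widetilde D_n$, take $(\widehat W,F)$ to be
\[(B_n,\{\sigma_0\}),\qquad(\widetilde C_n,\{\sigma_0\}),\qquad(\widetilde C_n,\{\sigma_0,\sigma_n\}),\]
respectively. In all cases, $|F|=\kappa$ and $\widehat W=W\rtimes\langle F\rangle$. The set $S$ is obtained from $\widehat S$ by replacing each $\tau\in F$ with $\tau\sigma\tau$, where $\sigma$ is the neighbor of $\tau$. The root system $\Phi$ of $W$ is a subsystem of that of $\widehat W$, and $\langle F\rangle$ permutes its simple roots.

Write each $z\in\widehat W$ as $\overline z\theta$ with $\overline z\in W$ and $\theta\in\langle F\rangle$. Since $\theta$ preserves $\Phi^+$,
\begin{equation}\label{EqBar}
\Inv_W(\overline z)=\Inv_{\widehat W}(z)\cap\Phi.
\end{equation}
Hence, $z\mapsto\overline z$ preserves order. For $\sigma\in\widehat S\setminus F$, it sends an edge $z<z\sigma$ to the edge $\overline z<\overline z(\theta\sigma\theta^{-1})$, which has the same label.

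Write $z\sim z'$ if $\overline z\equiv\overline{z'}$. Let $u$ be the shortest element of $v\langle F\rangle$, so that $\overline u=v$ and $D_R(u)\cap F=\emptyset$. We do not claim that $\sim$ is a congruence, but it inherits the rules we need.

\begin{lemma}\label{LemLift}
Let $\sigma,\tau\in\widehat S$ be adjacent, and suppose $z\sim z\sigma$.
\begin{enumerate}[(a)]
\item If $\sigma$ is ordinary and $\sigma,\tau\notin D_R(z)$, then the ends of the edge opposite to $z<z\sigma$ in $z\widehat W_{\{\sigma,\tau\}}$ are related by $\sim$.
\item If $\sigma,\tau\in D_R(z\sigma)\setminus F$ and $z\geq u$, then $z>z\tau\geq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma,\tau\notin F$, then $z\widehat W_{\{\sigma,\tau\}}$ maps isomorphically onto a polygon of $W$, and (a) follows from Lemma~\ref{LemRules}(b). If $\tau\in F$, then $\sigma$ and $\tau\sigma\tau$ are commuting elements of $S$. The edges $z<z\sigma$ and $z\tau\sigma\tau<z\tau\sigma\tau\sigma$ then map to a bottom edge of a square and the opposite top edge, so the same rule applies.

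In (b), parts (c) and (a) of Lemma~\ref{LemRules} give $z\tau<z$ and $\overline{z\tau}\geq v$. The label of $z\tau<z$ thus lies in $\Phi\setminus\Inv_W(v)$. By \eqref{EqBar}, it is not an inversion of $u$, so $z\tau\geq u$.
\end{proof}

\subsection{Anchors}
Let
\[\widehat C=\{\sigma\in\widehat S\setminus F:u\sigma\sim u\}\qquad\text{and}\qquad\widehat U=\widehat S\setminus(F\cup\widehat C).\]
Because $v$ is minimal, $D_R(u)\subseteq\widehat U$. If $u=v\theta$, then conjugation by $\theta$ sends $\widehat U$ into $U(v)$. Therefore,
\begin{equation}\label{EqCount}
|\widehat C|+|\widehat U|=r-\kappa\qquad\text{and}\qquad|\widehat U|\leq|U(v)|.
\end{equation}
We will prove that $|\widehat C|\leq2|\widehat U|$. The plan is to charge each element of $\widehat C$ to a descent on its left or on its right; this idea comes from \cite[Lemma~5.4 and Theorem~5.5]{Defant}.

\begin{definition}
Let $B=[i,j]$ be a block of a generator in $\widehat C$, so that $u(i)<u(j)$. If there is a position $p<i$ with $u(p)>u(i)$, take the largest such $p$ and call $(B,p)$ the \dfn{left anchor} of $B$. If there is a position $p>j$ with $u(p)<u(j)$, take the smallest such $p$ and call $(B,p)$ the \dfn{right anchor} of $B$. An anchor $(B,p)$ is \dfn{tight} if $u(i)<u(p)<u(j)$.
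\end{definition}

Each such block has at least one anchor. Indeed, otherwise no entry outside $B$ has a value between $u(i)$ and $u(j)$. The values on $B$ then form an ordinary block if $B$ is ordinary, and they form $B$ itself if $B$ is special. Either way, the corresponding contracted edge is labeled by a simple root of $W$, contrary to \eqref{EqEssential}.

The group $G$ acts on anchors and preserves tightness, with reflections exchanging left and right anchors. For $\sigma\in\widehat C$, let $h(\sigma)$ be the number of $G$-orbits of tight anchors of blocks of $\sigma$.

\begin{lemma}\label{LemInjection}
We have $\sum_{\sigma\in\widehat C}h(\sigma)\leq2|D_R(u)|$.
\end{lemma}

\begin{proof}
Send a tight left anchor $(B,p)$ to the ordered pair $(p,p+1)$, and send a tight right anchor $(B,p)$ to $(p,p-1)$. By the extremal choice of $p$, the word $u$ decreases on the two positions in the pair. The map is $G$-equivariant, and each element of $D_R(u)$ accounts for two $G$-orbits of ordered pairs of adjacent positions. It remains to prove injectivity.

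Suppose $([i,j],p)$ and $([i',j'],p)$ are tight left anchors of distinct blocks, with $i<i'$. Then $p<j\leq i'$. The definition of the second anchor gives $u(j)\leq u(i')<u(p)$, which contradicts the tightness of the first. The argument for right anchors is symmetric.
\end{proof}

The next lemma is the heart of the section. Its proof slides a contracted edge upward through polygons. Geometrically, it walks along one of Reading's shards \cite{ReadingCongruences}.

\begin{lemma}\label{LemSlide}
Every anchor of an ordinary block is tight.
\end{lemma}

\begin{proof}
We treat left anchors; for right anchors, reverse the order on both positions and values. Let $([i,i+1],p)$ be a left anchor, and put $a=u(i)$, $b=u(i+1)$, and $P=u(p)$. All entries strictly between positions $p$ and $i$ are smaller than $a$. Assume for a contradiction that $P>b$.

Let $\Omega=Ga\cup Gb$. We claim that $P\notin\Omega$. Otherwise, $p=g(i')$ and $P=g(u(i'))$ for some $g\in G$ and $i'\in\{i,i+1\}$. If $g$ is a translation, then it moves integers downward, so $P<b$. If $g$ is the reflection in a mirror $\mu$, then $p<\mu<i$. Thus, $\mu=u(\mu)<a$, and $P\leq2\mu-a<a$. Both conclusions are false, which proves the claim.

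Read the entries of $u$ in positions $i-1,i-2,\ldots,p$, skip those in $\Omega$, and call the remaining ones $c_1,\ldots,c_k=P$. We construct $u=z_1\leq z_2\leq\cdots\leq z_k$ with these properties:
\begin{enumerate}[(i)]
\item the entries outside $\Omega$ have the same relative order in $z_j$ as in $u$;
\item the entries $c_j,a,b$ are consecutive in $z_j$, in this order;
\item $z_j\sim z_j\sigma$, where $\sigma$ is the generator of the block occupied by $a,b$ in $z_j$.
\end{enumerate}
Observe that if $[l,l+1]$ is an ordinary block, then $l-1$ is in the $G$-orbit of neither $l$ nor $l+1$. So whenever $a,b$ are consecutive, the entry just before $a$ is outside $\Omega$. In particular, $z_1=u$ satisfies (i)--(iii).

Suppose $z_j$ has been constructed and $j<k$. Let $\sigma$ be as in (iii), and let $\tau$ be the generator of the block containing the positions of $c_j$ and $a$. Since $c_j<a<b$, neither $\sigma$ nor $\tau$ is a descent of $z_j$. If $c_j$ is not a mirror, put $z_{j+1}=z_j\tau\sigma$. This makes the replacement
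\[c_j,\ a,\ b\quad\longmapsto\quad a,\ b,\ c_j.\]
If $c_j$ is a mirror $\mu$, put $z_{j+1}=z_j\tau\sigma\tau$. This makes the replacement
\[2\mu-b,\ \ 2\mu-a,\ \ \mu,\ \ a,\ \ b\quad\longmapsto\quad a,\ \ b,\ \ \mu,\ \ 2\mu-b,\ \ 2\mu-a.\]
In both cases, $z_{j+1}>z_j$, and (iii) follows from Lemma~\ref{LemLift}(a). The replacement and its images under $G$ preserve (i). The entry just before $a$ in $z_{j+1}$ is outside $\Omega$, so it is $c_{j+1}$ by (i). This gives (ii).

Finally, $P,a,b$ are consecutive in $z_k$. Define $\sigma$ and $\tau$ as before. If $P$ is not a mirror, then $\tau$ is ordinary. If $P$ is a mirror, then $P=p$ and $\tau=\sigma_p\in D_R(u)$. In either case, $\tau\notin F$. The word $z_k\sigma$ contains the decreasing factor $P,b,a$, so $\sigma,\tau\in D_R(z_k\sigma)$. Lemma~\ref{LemLift}(b) gives $z_k\tau\geq u$. This is impossible, because $P$ precedes the smaller entry $a$ in $u$ but follows it in $z_k\tau$.
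\end{proof}

Consequently, $h(\sigma)\geq1$ for every ordinary $\sigma\in\widehat C$. If the blocks of such a generator have both anchors, then $h(\sigma)=2$, since an ordinary block has trivial stabilizer in $G$. A special generator with no tight anchor will be charged to its neighbor.

\begin{lemma}\label{LemSpecial}
Suppose $\sigma\in\widehat C$ is special and $h(\sigma)=0$. Let $\tau$ be its neighbor. Then either $\tau\in\widehat U\setminus D_R(u)$, or $\tau\in\widehat C$ and $h(\tau)=2$.
\end{lemma}

\begin{proof}
Let $[\mu-1,\mu+1]$ be a block of $\sigma$, so that $\tau=\sigma_{\mu+1}=\sigma_{\mu-2}$. This block has an anchor, so by symmetry it has a left anchor at some position $p$ and a right anchor at $2\mu-p$. Neither is tight, so
\[u(2\mu-p)<u(\mu-1)<\mu<u(\mu+1)<u(p).\]
Suppose $\tau\in D_R(u)$. Then $p=\mu-2$, and $u\sigma$ has the decreasing entries $\mu,u(\mu-1),u(\mu+2)$ in positions $\mu,\mu+1,\mu+2$. Lemma~\ref{LemLift}(b) yields the contradiction $u>u\tau\geq u$.

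Thus, $\tau\notin D_R(u)$ and $p<\mu-2$. If $\tau\in\widehat C$, then the entries in positions $p$ and $2\mu-p$ show that $[\mu+1,\mu+2]$ has both anchors, so $h(\tau)=2$.
\end{proof}

\begin{theorem}\label{ThmClassical}
For the groups considered in this section, $M(W)\leq\lfloor(2r+\kappa)/3\rfloor$.
\end{theorem}

\begin{proof}
Distinct special generators have distinct neighbors, so Lemmas~\ref{LemSlide}, \ref{LemSpecial}, and~\ref{LemInjection} give
\[|\widehat C|\leq\sum_{\sigma\in\widehat C}h(\sigma)+|\widehat U\setminus D_R(u)|\leq2|D_R(u)|+|\widehat U\setminus D_R(u)|\leq2|\widehat U|.\]
By \eqref{EqCount}, we have $r-\kappa\leq3|U(v)|=3r-3|C(v)|$. Now apply Lemma~\ref{LemReduction}.
\end{proof}

\section{Descents After Coxeter Stack-Sorting in Exceptional Types}\label{SecExceptional}

When $r\leq3$, and in types $F_4$ and $H_4$, the upper bound in Theorem~\ref{ThmMain} is the bound $r-1$ from Lemma~\ref{LemReduction}. This leaves $\widetilde F_4$ and the six groups of types $E$ and $\widetilde E$. For these, it suffices to understand what happens when $|U(v)|\leq2$.

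Fix an essential lattice congruence and a minimal element $v$, and write $C=C(v)$ and $U=U(v)$. Call a root $\beta$ \dfn{free} if $v\beta>0$. The root $\alpha_s$ is free for each $s\in C$, and any root that is a sum of free roots is free. The following version of the sliding argument produces more free roots.

\begin{lemma}\label{LemPath}
Suppose $s_0,\ldots,s_k$, in this order, form a diagram of type $A_{k+1}$, where $k\geq1$. Suppose $z=vx\geq v$ and that $z<zs_0$ is a contracted edge. Put $\gamma_j=x(\alpha_{s_1}+\cdots+\alpha_{s_j})$. If $\gamma_1,\ldots,\gamma_{k-1}$ are free and $\gamma_k>0$, then $x\alpha_{s_0}+\gamma_k$ is free.
\end{lemma}

\begin{proof}
First let $k=1$. If the conclusion fails, then $zs_0\alpha_{s_1}<0$, so $s_0,s_1\in D_R(zs_0)$. Parts (c) and (a) of Lemma~\ref{LemRules} give $z>zs_1\geq v$. However, the label $-v\gamma_1$ of the edge $zs_1<z$ belongs to $\Inv(v)$ because $\gamma_1>0$. This is a contradiction.

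If $k>1$, then $z\alpha_{s_1}=v\gamma_1>0$, so $z$ is the least element of $zW_{\{s_0,s_1\}}$. By Lemma~\ref{LemRules}(b), the edge $zs_1s_0<zs_1s_0s_1$ is contracted. The element $x'=xs_1s_0$ satisfies $x'\alpha_{s_1}=x\alpha_{s_0}$ and $x'(\alpha_{s_2}+\cdots+\alpha_{s_j})=\gamma_j$ for $j\geq2$. Apply induction to $x'$ and $s_1,\ldots,s_k$.
\end{proof}

\begin{corollary}\label{CorFree}
The following roots are free:
\begin{enumerate}[(a)]
\item $\alpha_s+\alpha_t$, if $s\in C$ and $m(s,t)=3$;
\item $\alpha_q+\alpha_b+\alpha_t+\alpha_{t'}$, if $q,b,t,t'$ form a diagram of type $A_4$ in this order and $q,b\in C$;
\item $\alpha_t+\alpha_{t'}+\alpha_g+\alpha_{g'}$, if $t,t',g,g'$ form a diagram of type $D_4$ with center $t'$ and $g,g'\in C$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and then (b), take $x=e$ in Lemma~\ref{LemPath}. For (c), take $x=g'$ and $(s_0,s_1,s_2)=(g,t',t)$. The edge $vg'<vg'g$ is contracted by Lemma~\ref{LemRules}(b), and $\gamma_1=\alpha_{t'}+\alpha_{g'}$ is free by (a).
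\end{proof}

A \dfn{leg} at a vertex $c$ is a sequence $f_1,\ldots,f_k$ such that $c,f_1,\ldots,f_k$ form a diagram of type $A_{k+1}$ in this order and no $f_i$ has any other neighbor in $\Gamma$.

\begin{lemma}\label{LemLeg}
Let $f_1,\ldots,f_k$ be a leg at $c$ with $f_1\in C$. If $v=ycx$, where $x\alpha_{f_1}=\alpha_{f_1}$ and $D_R(y)\subseteq\{f_1\}$, then $y=e$.
\end{lemma}

\begin{proof}
The root $y(\alpha_c+\alpha_{f_1})=v\alpha_{f_1}$ labels a contracted edge, so it is positive and not simple. Suppose $y\neq e$. Choose the largest $j\geq1$ such that $y=y'f_j\cdots f_1$ with $\ell(y)=\ell(y')+j$. Neither $f_j$ nor $f_{j+1}$ (if it exists) is a descent of $y'$. The element $f_1\cdots f_j$ sends $\alpha_{f_i}$ to $\alpha_{f_{i+1}}$ for $i<j$, sends $\alpha_c$ to $\alpha_c+\alpha_{f_1}$, and fixes $\alpha_s$ for $s\notin\{c,f_1,\ldots,f_{j+1}\}$. All these images are sent to positive roots by $y$. Hence, $y'=yf_1\cdots f_j$ has no descents, so $y'=e$. But then $y(\alpha_c+\alpha_{f_1})=y'\alpha_c$ is simple, a contradiction.
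\end{proof}

\begin{lemma}\label{LemOne}
In types $E_6,E_7,E_8,\widetilde E_6,\widetilde E_7,\widetilde E_8$, and $\widetilde F_4$, we have $|U|\geq2$.
\end{lemma}

\begin{proof}
Suppose $U=\{t\}$. Then $D_R(v)=\{t\}$, and $N[\supp(v)]=S$ by \eqref{EqSupport}. None of these diagrams has a vertex adjacent to all others, so $vt\neq e$. By Corollary~\ref{CorFree}(a), each descent $c$ of $vt$ satisfies $m(c,t)\geq4$. Thus, $W$ has type $\widetilde F_4$, the pair $\{c,t\}$ is its edge labeled $4$, and $D_R(vt)=\{c\}$.

Let $y=vtc$. Every descent of $y$ is a neighbor of $c$. If $t\in D_R(y)$, then $v$ has a reduced word ending in $tct$, so $c,t\in D_R(vc)$. Lemma~\ref{LemRules}(c) then contradicts the minimality of $v$. The other neighbor of $c$ begins a leg at $c$, so Lemma~\ref{LemLeg} gives $y=e$. Hence, $N[\supp(v)]=N[\{c,t\}]$ has only four of the five vertices, a contradiction.
\end{proof}

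\begin{lemma}\label{LemTwo}
Suppose $W$ has type $E$ or $\widetilde E$ and $|U|=2$. Then every path in $\Gamma$ has at most six vertices.
\end{lemma}

\begin{proof}
Write $U=\{t,t'\}$. Recall that $\Gamma$ is a simply-laced tree with one vertex of degree $3$ and none of larger degree.

\medskip

\noindent{\bf Case 1:} Suppose $t$ and $t'$ are not adjacent. Put $D=D_R(v)\subseteq U$ and $z=v\prod_{d\in D}d$. No element of $D$ is a descent of $z$. For $s\notin D$, we have
\[z\alpha_s=v\Big(\alpha_s+\sum_{d\in D,\ m(s,d)=3}\alpha_d\Big).\]
By Corollary~\ref{CorFree}(a), this root is positive unless $s$ has two neighbors in $D$. If $z=e$, then \eqref{EqSupport} gives $S=N[\{t\}]\cup N[\{t'\}]$, and a path meets each of these two sets in at most three vertices.

If $z\neq e$, then $D=U$ and $D_R(z)=\{c\}$, where $c$ is the common neighbor of $t$ and $t'$. Every descent of $y=zc$ is a neighbor of $c$. We have $y\alpha_t=v(\alpha_c+\alpha_{t'})>0$ and $y\alpha_{t'}=v(\alpha_c+\alpha_t)>0$ by Corollary~\ref{CorFree}(a). If $c$ has no third neighbor, then $y=e$. If it has one, then that neighbor begins a leg at $c$, and $y=e$ by Lemma~\ref{LemLeg}. Therefore, $v=ctt'$ and $S=N[\{t,c,t'\}]$, so $\Gamma$ has diameter at most $4$.

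\medskip

\noindent{\bf Case 2:} Suppose $t$ and $t'$ are adjacent. We claim that $\supp(v)\subseteq N[U]$. By \eqref{EqSupport}, this will put every vertex within distance $2$ of $U$, so $\Gamma$ will have diameter at most $5$.

If the claim fails, let $q$ be the last letter outside $N[U]$ in a reduced word for $v$, and let $x$ be the product of the letters after it. The root $\beta=x^{-1}\alpha_q$ is not free. It is supported on $K=N[U]\cup\{q\}$, and its $\alpha_q$-coefficient is $1$. Since $\alpha_q$ is free, $q$ must have a neighbor $b\in N[U]$. We may assume $b$ is adjacent to $t$. Then $K$ consists of the path $q,b,t,t'$ and some of the further vertices of one of these two diagrams:
\begin{itemize}
\item $D_6$, with two further vertices $g,g'$ adjacent to $t'$;
\item $E_6$, with a further vertex $f$ adjacent to $t$ and a further vertex $g$ adjacent to $t'$.
\end{itemize}
All vertices of $K$ other than $t,t'$ belong to $C$. In the following lists, we abbreviate $\alpha_s$ to $s$ and put $\rho=q+b+t+t'$. The ten roots of $D_6$ with $q$-coefficient $1$ are $q$, $q+b$, $q+(b+t)$, and the sums of $\rho$ with
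\[0,\quad g,\quad g',\quad g+g',\quad(t'+g)+g',\quad(t+t'+g+g'),\quad b+(t+t'+g+g').\]
The sixteen roots of $E_6$ with $q$-coefficient $1$ are $q$, $q+b$, $q+(b+t)$, $q+(b+t)+f$, and the sums of $\rho$ with
\begin{gather*}
0,\quad g,\quad f,\quad f+g,\quad(t+f),\quad(t+f)+g,\quad(b+t)+f,\quad(b+t)+f+g,\\
(t+f)+(t'+g),\quad(b+t)+(t'+g)+f,\\
(b+t)+(t+f)+(t'+g),\quad(b+t)+(t+f)+(t'+g)+f.
\end{gather*}
By Corollary~\ref{CorFree}, each listed root that is supported on $K$ has been written as a sum of free roots. Thus, $\beta$ is free, a contradiction.
\end{proof}

\begin{theorem}\label{ThmUpper}
For every irreducible finite or affine $W$, the number $M(W)$ is at most the value stated in Theorem~\ref{ThmMain}.
\end{theorem}

\begin{proof}
By Theorem~\ref{ThmClassical} and the first paragraph of this section, seven types remain. Lemma~\ref{LemOne} gives the bounds $4,5,5,3$ for $E_6,E_7,\widetilde E_6,\widetilde F_4$. The diagrams $E_8,\widetilde E_7,\widetilde E_8$ contain paths with seven vertices, so Lemmas~\ref{LemOne} and~\ref{LemTwo} give $|U|\geq3$ and the bounds $5,5,6$. Each of these seven numbers equals $\lfloor(2r+\kappa)/3\rfloor$.
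\end{proof}

\section{Extremal Congruences}\label{SecExtremal}

We will specify congruences by the labels of the edges that they leave uncontracted.

\begin{lemma}\label{LemConstruct}
Let $\Delta\subseteq R\subseteq\Phi^+$, and assume one of the following:
\begin{enumerate}[(a)]
\item $R$ is a union of sets of the form $\Phi_J^+$;
\item $W$ is finite, and each polygon with a side label in $R$ has both bottom labels in $R$.
\end{enumerate}
Then some essential lattice congruence $\equiv_R$ contracts exactly the edges whose labels are not in $R$.
\end{lemma}

\begin{proof}
For $J\subseteq S$, let $w_J$ be the element of $W_J$ with inversion set $\Inv(w)\cap\Phi_J$. By a theorem of Jedli\v cka \cite{Jedlicka} (see also \cite[Section~2]{ReadingSpeyer}), the map $w\mapsto w_J$ preserves meets and existing joins. In case (a), declare $x\equiv_Ry$ if $x_J=y_J$ for every $J$ occurring in the union.

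For (b), say that a top or bottom edge of a polygon \emph{forces} the opposite edge and all the side edges. The weak order of a finite Coxeter group is a polygonal lattice, so by \cite[Theorem~9-6.5]{ReadingRegions}, each set of edges closed under forcing is the set of contracted edges of a lattice congruence. Opposite edges have equal labels, so our hypothesis says that the set of edges with labels outside $R$ is closed under forcing.

In both cases, the congruence is essential because $\Delta\subseteq R$.
\end{proof}

Thus, $v$ is minimal for $\equiv_R$ if and only if $-v\alpha_s\in R$ for all $s\in D_R(v)$, and in that case
\[C(v)=\{s\in S:v\alpha_s\in\Phi^+\setminus R\}.\]
The choice $R=\Delta$ corresponds to pop-stack-sorting. Let $\dom(\Gamma)$ be the \dfn{domination number} of $\Gamma$, the least size of a set $J$ with $N[J]=S$.

\begin{proposition}\label{PropPop}
Let $W$ be irreducible and finite or affine. The largest number of right descents of an element in the image of the pop-stack-sorting operator is $r-\dom(\Gamma)$.
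\end{proposition}

\begin{proof}
The minimal elements for $\equiv_\Delta$ are the elements $w_0(J)$ with $J$ spherical. For $s\notin J$, the root $w_0(J)\alpha_s$ has $\alpha_s$-coefficient $1$. It equals $\alpha_s$ exactly when $\alpha_s$ is orthogonal to $\Phi_J$, since $w_0(J)$ sends the simple roots of $\Phi_J$ to negative simple roots. Hence, $C(w_0(J))=N[J]\setminus J$. The complement of this set dominates $\Gamma$, so its size is at most $r-\dom(\Gamma)$. Equality holds when $J$ is a smallest dominating set, and such a set is spherical.
\end{proof}

\begin{lemma}\label{LemEdge}
Suppose $\Gamma$ is a simply-laced tree with an edge $\{t,t'\}$. Let $A$ be the set of neighbors of $t$ other than $t'$, and let $A'$ be the set of neighbors of $t'$ other than $t$. Put
\[R=\Delta\cup\Phi^+_{A\cup\{t\}}\cup\Phi^+_{A'\cup\{t'\}}\qquad\text{and}\qquad v=\Big(\prod_{a\in A\cup A'}a\Big)tt't.\]
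Then $v$ is minimal for $\equiv_R$, and $C(v)$ is the set of vertices at distance $1$ or $2$ from $\{t,t'\}$.
\end{lemma}

\begin{proof}
The elements of $A\cup A'$ commute. The roots $-v\alpha_{t'}=\alpha_t+\sum_{a\in A}\alpha_a$ and $-v\alpha_t=\alpha_{t'}+\sum_{a\in A'}\alpha_a$ lie in $R$. For $s\in A\cup A'$, we have
\[v\alpha_s=\alpha_t+\alpha_{t'}+\sum_{a\in(A\cup A')\setminus\{s\}}\alpha_a\notin R.\]
If $s$ is at distance $2$, then $v\alpha_s=\alpha_s+\alpha_a\notin R$, where $a$ is its neighbor in $A\cup A'$. All other simple roots are fixed by $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Theorem~\ref{ThmUpper}, we only need lower bounds.

\medskip

\noindent{\bf Case 1:} Suppose $W$ is not of type $E$, $\widetilde E$, $F_4$, or $H_4$. By Proposition~\ref{PropPop}, it suffices to show that $\dom(\Gamma)\leq\lceil k/3\rceil$, where $k=r-\kappa$. This is clear if $r\leq2$. Otherwise, $\Gamma$ contains a path $p_1,\ldots,p_k$ with $k\geq3$ such that each remaining vertex is adjacent to $p_2$ or $p_{k-1}$. The vertex $p_{k-1}$ and the vertices $p_j$ with $j<k-1$ and $j\equiv2\pmod3$ form a dominating set of size $\lceil k/3\rceil$.

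\medskip

\noindent{\bf Case 2:} Suppose $W$ has type $E$ or $\widetilde E$. Apply Lemma~\ref{LemEdge} with $t$ the branch vertex and $t'$ its neighbor on a longest leg. This gives $|C(v)|=4,5,5,5,5$ in types $E_6,E_7,E_8,\widetilde E_6,\widetilde E_7$, as required. In type $\widetilde E_8$, let $t'=f_1,f_2,\ldots,f_5$ be the longest leg, and use $vf_5$ in place of $v$. We have $vf_5\alpha_{f_5}=-\alpha_{f_5}$ and $vf_5\alpha_{f_4}=\alpha_{f_4}+\alpha_{f_5}\notin R$, while the images of the other simple roots are unchanged. Hence, $vf_5$ is minimal and $|C(vf_5)|=6$.

\medskip

In the last two cases, $\Gamma$ is a path $s_1,s_2,s_3,s_4$, and we write $\alpha_i=\alpha_{s_i}$. Note that if a side label of a polygon is supported on two generators, then so are its bottom labels, which must then be the two corresponding simple roots. So the condition in Lemma~\ref{LemConstruct}(b) only needs to be checked for roots with larger support.

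\medskip

\noindent{\bf Case 3:} Suppose $W$ has type $F_4$. Take $v=s_3s_2$ and $R=\Delta\cup\{\alpha_2+\sqrt2\alpha_3\}$. Then $-v\alpha_2\in R$, whereas
\[v\alpha_1=\alpha_1+\alpha_2+\sqrt2\alpha_3,\qquad v\alpha_3=\sqrt2\alpha_2+\alpha_3,\qquad v\alpha_4=\alpha_3+\alpha_4\]
are not in $R$. Thus, $v$ is minimal and $|C(v)|=3$.

\medskip

\noindent{\bf Case 4:} Suppose $W$ has type $H_4$, with $m(s_1,s_2)=5$. Let $\varphi=(1+\sqrt5)/2$, and take
\[v=s_3s_2s_1s_2,\qquad\beta=-v\alpha_2=\varphi(\alpha_1+\alpha_2+\alpha_3),\qquad R=\Delta\cup\Phi^+_{\{s_1,s_2\}}\cup\Phi^+_{\{s_2,s_3\}}\cup\{\beta\}.\]
Suppose $\beta$ is a side label of a polygon. Since $v^{-1}\beta<0$, one of the bottom labels belongs to
\[\Inv(v)\setminus\{\beta\}=\{\alpha_3,\ \alpha_2+\alpha_3,\ \alpha_1+\varphi(\alpha_2+\alpha_3)\}.\]
The plane of the polygon is therefore spanned by the roots $\varphi(\alpha_1+\alpha_2)$ and $\alpha_3$ or by the roots $\alpha_1$ and $\alpha_2+\alpha_3$. The two roots in each pair have disjoint supports, so every positive root in their plane is a nonnegative combination of them. They are thus the bottom labels. They lie in $R$, so Lemma~\ref{LemConstruct}(b) applies. Finally,
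\[v\alpha_1=\varphi\alpha_1+\alpha_2+\alpha_3,\qquad v\alpha_3=\varphi\alpha_1+\varphi^2\alpha_2+\varphi\alpha_3,\qquad v\alpha_4=\alpha_3+\alpha_4\]
are not in $R$. Thus, $v$ is minimal and $|C(v)|=3$.
\end{proof}

\begin{remark}
The diagrams $E_6,E_7,E_8,\widetilde E_6,\widetilde E_7,\widetilde E_8,F_4,H_4$ have domination numbers $3,3,3,3,3,4,2,2$. By Proposition~\ref{PropPop} and Case~1 above, pop-stack-sorting falls short of $M(W)$ precisely in types $E_6$, $E_7$, $F_4$, $H_4$, $\widetilde E_6$, and $\widetilde E_8$, each time by one descent.
\end{remark}

\section{Future Directions}\label{SecFuture}

\subsection{Beyond Affine Type}
The formula in Theorem~\ref{ThmMain} fails just outside the affine range. Attach one new vertex to the end of a leg of $\widetilde E_6$, obtaining the simply-laced tree with legs of lengths $2,2,3$. Lemma~\ref{LemEdge} produces a set $C(v)$ of size $6$, which is spherical of type $A_2\times A_2\times A_2$. Hence, $M(W)\geq6$, whereas $\lfloor(2r+\kappa)/3\rfloor=5$.

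One should not expect a comparably simple formula for all Coxeter groups. Suppose $\Gamma$ is connected, $r\geq2$, and every edge is labeled $\infty$. The spherical sets are then the independent sets of $\Gamma$. Given such a set $J$, let $v$ be the product of the elements of $S\setminus J$ in any order, and let $R=\Delta\cup\Phi^+_{S\setminus J}$. Then $v$ is minimal for $\equiv_R$. For $s\in J$, the support of $v\alpha_s$ contains $s$ and its neighbors, so $J\subseteq C(v)$. By Lemma~\ref{LemReduction}, $M(W)$ is the independence number of $\Gamma$, which is NP-hard to compute. Particular families may still be tractable.

\begin{question}
Let $E_r$ be the Coxeter group whose diagram is the simply-laced tree with legs of lengths $1,2,r-4$. How does $M(E_r)/r$ behave as $r\to\infty$?
\end{question}

\subsection{Individual Congruences}
Proposition~\ref{PropPop} expresses the maximum for one congruence as an invariant of the diagram. Cambrian congruences are determined by orientations of the diagram, which suggests the following.

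\begin{question}
Given a Cambrian congruence $\equiv$ on a finite Coxeter group, is there a graph-theoretic formula for $\max_w|D_R({\bf S}_\equiv(w))|$ in terms of the oriented diagram?
\end{question}

\begin{thebibliography}{99}

\bibitem{BRT} E. Barnard, N. Reading, and A. M. Tharp, Noncrossing arc diagrams of type B. arXiv:2504.14393.

\bibitem{BjornerBrenti} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}. Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{DefantPop} C. Defant, Pop-stack-sorting for Coxeter groups. arXiv:2104.02675.

\bibitem{Defant} C. Defant, Stack-sorting for Coxeter groups. arXiv:2104.03215.

\bibitem{Eriksson} H. Eriksson and K. Eriksson, Affine Weyl groups as infinite permutations. \emph{Electron. J. Combin.}, {\bf 5} (1998), \#R18.

\bibitem{Jedlicka} P. Jedli\v cka, A combinatorial construction of the weak order of a Coxeter group. \emph{Comm. Algebra}, {\bf 33} (2005), 1447--1460.

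\bibitem{Neumann} P. M. Neumann, The structure of finitary permutation groups. \emph{Arch. Math. (Basel)}, {\bf 27} (1976), 3--17.

\bibitem{ReadingCongruences} N. Reading, Lattice congruences of the weak order. \emph{Order}, {\bf 21} (2004), 315--344.

\bibitem{ReadingRegions} N. Reading, Lattice theory of the poset of regions. In \emph{Lattice theory: special topics and applications}, vol.~2 (G. Gr\"atzer and F. Wehrung, eds.), Birkh\"auser, 2016.

\bibitem{ReadingArcs} N. Reading, Noncrossing arc diagrams and canonical join representations. \emph{SIAM J. Discrete Math.}, {\bf 29} (2015), 736--750.

\bibitem{ReadingSpeyer} N. Reading and D. E. Speyer, Sortable elements in infinite Coxeter groups. \emph{Trans. Amer. Math. Soc.}, {\bf 363} (2011), 699--761.

\bibitem{Speyer} D. E. Speyer, Powers of Coxeter elements in infinite groups are reduced. \emph{Proc. Amer. Math. Soc.}, {\bf 137} (2009), 1295--1302.

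\end{thebibliography}

\end{document}
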